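\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\mP}{\mathcal P}
\newcommand{\mA}{\mathcal A}
\newcommand{\mF}{\mathcal F}
\newcommand{\mG}{\mathcal G}
\newcommand{\uG}{\overline{\mathcal G}}
\newcommand{\lG}{\underline{\mathcal G}}
\newcommand{\uid}{\overline{\dim}_\theta}
\newcommand{\lid}{\underline{\dim}_\theta}
\newcommand{\ubd}{\overline{\dim}_B}
\newcommand{\lbd}{\underline{\dim}_B}
\newcommand{\hg}{\widehat g}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{ex}{Example}[section]

\title[Optimal bounds for box dimension profiles]{Optimal bounds for box dimension profiles and attainable intermediate dimension profiles}
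\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The box dimensions of typical orthogonal projections of a compact set in $\R^d$ are given by its box dimension profiles. Zhang recently bounded these profiles using the intermediate dimensions and the Assouad spectrum, and computed them under an additional hypothesis. We find the exact interval of values that a profile can take when the intermediate dimensions, the Assouad spectrum and the lower dimension are given. Both endpoints can be strictly better than the earlier bounds. We also give a necessary and sufficient condition for the intermediate dimensions and the quasi-Assouad dimension to determine a profile. These results come from a complete classification of the intermediate dimension profiles of compact sets, jointly with their Assouad spectrum, lower dimension and Hausdorff dimension.
\end{abstract}

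\maketitle

\section{Introduction}

Write $G(d,m)$ for the set of $m$-dimensional subspaces of $\R^d$, with its invariant probability measure, and $P_V$ for the orthogonal projection onto $V$. By the theorems of Marstrand \cite{Mar} and Mattila \cite{Mat}, a compact set $E\subset\R^d$ satisfies
\[
\dim_HP_VE=\min\{m,\dim_HE\}
\]
for almost all $V\in G(d,m)$. The upper and lower box dimensions of $P_VE$ are also almost surely constant \cite{FH,Ho,Fa}. However, their values, the box dimension profiles $\ubd^mE$ and $\lbd^mE$, can be smaller than both $m$ and the corresponding box dimension of $E$.

The intermediate dimensions $\uid E$ and $\lid E$ of Falconer, Fraser and Kempton \cite{FFK} lie between the Hausdorff and box dimensions. Burrell, Falconer and Fraser \cite{BFF} identified their almost-sure values under projection as the intermediate dimension profiles $\uid^mE$ and $\lid^mE$. This two-parameter family reduces to the box dimension profiles when $\theta=1$ and to the intermediate dimensions when $m=d$.

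Put $h(\theta)=\uid E$. Extending work of Angelini and Molter \cite{AM} and of Falconer, Fraser and Shmerkin \cite{FFS}, Zhang \cite[Theorems 5.1 and 5.2]{Zh} proved that
\begin{equation}\label{zhang}
\sup_{0<\theta\le1}\min\Big\{h(\theta),\frac{mh(\theta)}{h(\theta)+\theta K_m(h(\theta))}\Big\}
\le\ubd^mE\le
\inf_{0<\theta\le1}\frac{mh(\theta)}{m\theta+(1-\theta)h(\theta)},
\end{equation}
where $K_m(s)=\max\{0,\sup_{0<\eta<1}[m\eta-(s-(1-\eta)\overline{\dim}_A^\eta E)_+]\}$. With $\kappa=\liminf_{\theta\to0}h(\theta)/\theta$, Zhang deduced in \cite[Theorem 5.3]{Zh} that
\begin{equation}\label{zhang2}
\ubd^mE=\min\Big\{h(1),\frac{m\kappa}{m+\kappa}\Big\}
\quad\text{provided that}\quad\frac{\kappa h(1)}{\kappa-h(1)}\ge\dim_{qA}E.
\end{equation}

Classification theorems are known for one family of dimensions at a time. They are due to Falconer and Howroyd \cite{FH} for packing dimension profiles, to Banaji and Rutar \cite{BR} for intermediate dimensions, and to Rutar \cite{Ru} for Assouad spectra. To find the best possible form of \eqref{zhang} and \eqref{zhang2}, one needs to know how these families constrain each other. We answer this question completely.

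In Section \ref{sec-ineq} we prove an inequality between any two values of the intermediate dimension profile. In Section \ref{sec-att} we show that, apart from elementary bounds, there are no other constraints, even when the Assouad spectrum and the lower and Hausdorff dimensions are prescribed; see Theorem \ref{main}. In particular, a function $D$ on $(0,1]\times(0,d]$ with $0\le D(\theta,m)\le m$ has the form $D(\theta,m)=\uid^mE$ for some compact $E\subset\R^d$ if and only if
\begin{equation}\label{one}
\frac1{D(\theta',m')}\le\max\Big\{\frac1{D(\theta,m)},\ \frac1{\min\{m,m'\}}+\frac\theta{\theta'}\Big(\frac1{D(\theta,m)}-\frac1m\Big)\Big\}
\end{equation}
for all $(\theta,m)$ and $(\theta',m')$. The case $m=m'=d$ is the condition of \cite{BR}, and the case $\theta=\theta'$ appears in \cite{FH,AM}. The case $\theta=1$, $m'=d$ is the upper bound in \eqref{zhang}. Zang, Zhao, Zhao and Zhou \cite{ZZZZ} obtained a lower bound of the same shape for intermediate dimensions of projected measures.

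In Section \ref{sec-box} we determine the exact range of $\ubd^mE$ among sets with given intermediate dimensions, Assouad spectrum and lower dimension; see Theorem \ref{range}. No hypothesis on the set is needed. If only $h$, $\lambda=\dim_LE$ and $\alpha=\dim_{qA}E$ are given, and $\lambda<m<\alpha$, the range is the interval with endpoints
\begin{align}
L(m)&=\sup_{0<\theta\le1}\min\Big\{h(\theta),\ \lambda+\frac{\alpha(m-\lambda)(h(\theta)-\lambda)}{\alpha(h(\theta)-\lambda)+\theta m(\alpha-h(\theta))}\Big\},\label{Lexp}\\
U(m)&=\lambda+\inf_{0<\theta\le1}\frac{(m-\lambda)(h(\theta)-\lambda)}{\theta(m-\lambda)+(1-\theta)(h(\theta)-\lambda)}.\label{Uexp}
\end{align}
For $\lambda=0$ these are the bounds that \eqref{zhang} gives in terms of $h$ and $\alpha$, which are therefore optimal for those data. Once the Assouad spectrum is known, neither side of \eqref{zhang} is optimal in general (Example \ref{ex-spec}). Theorem \ref{det} replaces the hypothesis in \eqref{zhang2} by a necessary and sufficient condition, and Example \ref{ex-no} shows that no formula can hold for all sets. In Example \ref{ex-prod} we compute a profile that was only estimated in \cite{Zh}. All the results also hold for lower profiles.

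\section{Preliminaries}\label{sec-pre}

Throughout, $E\subset\R^d$ is non-empty and compact, and $\mP(E)$ is the set of Borel probability measures on $E$. Balls are closed, and $N_r(E)$ is the least size of a cover of $E$ by sets of diameter at most $r$. Logarithms are to base $2$, $u_+=\max\{u,0\}$ and $1/0=\infty$. Constants implied by $\lesssim$ do not depend on scales or centres.

For $0<\theta\le1$, the \emph{upper intermediate dimension} $\uid E$ is the infimum of those $s\ge0$ for which, for all small $r$, some cover $\{U_i\}$ of $E$ satisfies $r\le|U_i|\le r^\theta$ and $\sum|U_i|^s\le1$. For $\lid E$, such covers are only required for arbitrarily small $r$.

\begin{defi}
Let $\Pi=(0,1]\times(0,d]$. For $(\theta,m)\in\Pi$, $0\le s\le m$ and $0<r<1$, put
\[
\phi_{r,\theta}^{s,m}(x)=\min\Big\{1,\frac{r^s}{|x|^s},\frac{r^{s+\theta(m-s)}}{|x|^m}\Big\},\qquad
\frac1{C_{r,\theta}^{s,m}(E)}=\inf_{\mu\in\mP(E)}\iint\phi_{r,\theta}^{s,m}(x-y)\,d\mu\,d\mu.
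\]
The function
\[
s\mapsto\limsup_{r\to0}\frac{\log C_{r,\theta}^{s,m}(E)}{-\log r}-s
\]
is strictly decreasing and has a zero in $[0,m]$; see \cite[Lemma 3.2]{BFF} and \cite[Lemma 2.2]{Bu}. This zero is the \emph{upper intermediate dimension profile} $\uid^mE$. Using $\liminf$ gives $\lid^mE$.
\end{defi}

For $\theta=1$ these are the box dimension profiles of \cite{Fa}. By \cite[Theorem 4.1]{BFF}, $\uid^dE=\uid E$ and $\lid^dE=\lid E$.

For $0\le u\le v$ and real $n>0$, let
\[
M_n(u,v)=\sup_{x\in\R^d}N_{2^{-nv}}\big(E\cap B(x,2^{-nu})\big).
\]
The \emph{Assouad spectrum} \cite{FY} is
\[
\dim_A^\eta E=\limsup_{n\to\infty}\frac{\log M_n(\eta,1)}{(1-\eta)n}\qquad(0\le\eta<1).
\]
We include $\eta=0$, where it equals $\ubd E$. By \cite{FHHTY}, the upper Assouad spectrum is $\overline{\dim}_A^\eta E=\sup_{\eta'\le\eta}\dim_A^{\eta'}E$, and the quasi-Assouad dimension is $\dim_{qA}E=\sup_\eta\dim_A^\eta E$.

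The \emph{lower dimension} $\dim_LE$ is the supremum of those $t\ge0$ for which $N_r(E\cap B(x,R))\gtrsim(R/r)^t$ for all $x\in E$ and $0<r\le R\le1$. Since $E$ is compact, $\dim_LE\le\dim_HE$; see \cite{Fr}.

\begin{defi}
Given $\varphi:[0,1)\to[0,d]$, put $b=\varphi(0)$ and
\[
\Lambda(u,v)=(v-u)\varphi(u/v)\quad(0\le u<v),\qquad\Lambda(u,v)=0\quad(u\ge v\geq0).
\]
For $\lambda\ge0$, the pair $(\lambda,\varphi)$ is \emph{admissible} if, whenever $0\le u\le v\le w$,
\begin{equation}\label{adm}
\max\{\Lambda(v,w),\ \Lambda(u,v)+\lambda(w-v)\}\le\Lambda(u,w)\le\Lambda(u,v)+\Lambda(v,w).
\end{equation}
In that case $E$ is \emph{of type} $(\lambda,\varphi)$ if $\dim_LE\ge\lambda$, $\ubd E=b$ and $\dim_A^\eta E\le\varphi(\eta)$ for all $\eta$.
\end{defi}

For $\lambda=0$, \eqref{adm} is the condition in Rutar's classification \cite{Ru}. It implies that $\Lambda$ is non-increasing in its first variable, non-decreasing in its second, and $d$-Lipschitz in each. Moreover,
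\begin{equation}\label{adm2}
\lambda(v-u)\le b(v-u)\le\Lambda(u,v)\le bv\qquad(0\le u\le v).
\end{equation}

\begin{lem}\label{lem-adm}
The pair $\lambda=\dim_LE$, $\varphi(\eta)=\dim_A^\eta E$ is admissible.
\end{lem}

\begin{proof}
We have $\Lambda(u,v)=\limsup_n n^{-1}\log M_n(u,v)$ and
\[
M_n(v,w)\le M_n(u,w)\le M_n(u,v)M_n(v,w).
\]
For the remaining inequality, take $0\le t<\lambda$, or $t=0$ if $\lambda=0$. Some ball $B(x,2^{-nu})$ contains $\gtrsim M_n(u,v)$ points of $E$ that are $4\cdot2^{-nv}$-separated. The balls of radius $2^{-nv}$ about these points lie in $B(x,2^{1-nu})$, and no set of diameter $2^{-nw}$ meets two of them. Hence $M_n(u,w)\gtrsim M_n(u,v)2^{nt(w-v)}$.
\end{proof}

\section{Inequalities between intermediate dimension profiles}\label{sec-ineq}

We first express the profiles through masses of balls. For $f:[0,\infty)\to[0,\infty)$, $\epsilon\in(0,1)$ and $n>0$, consider the following condition on $\mu\in\mP(E)$:
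\begin{equation}\label{mass}
\mu(B(x,2^{-nv}))\le2^{-n(f(v)-\epsilon)}\quad\text{for all }x\in\R^d\text{ and }0\le v\le1/\epsilon.
\end{equation}
We write $f\in\uG(E)$ if, for every $\epsilon$, such a measure exists for arbitrarily large $n$. We write $f\in\lG(E)$ if, for every $\epsilon$, it exists for all large $n$. The symbol $\mG(E)$ stands for either family. If $f$ is constant on $[1,\infty)$, then \eqref{mass} for $v\le1$ implies the same bound for all $v\ge0$.

Each family is closed under passing to smaller functions and under locally uniform limits. Replacing $n$ by $n/c$ shows that it is also closed under the rescalings
\[
f^{[c]}(v)=cf(v/c),\qquad c>0.
\]

For $\omega=(\theta,m)\in\Pi$ and $0\le s\le m$, define
\[
g_{\omega,s}(v)=\min\{s,\ sv,\ (s\theta-m(\theta-v))_+\}.
\]
This function vanishes up to $\theta(1-s/m)$ and then has slope $m$ up to $\theta$. It equals $sv$ on $[\theta,1]$ and is constant afterwards. For $0\le\delta\le s$,
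\begin{equation}\label{shift}
g_{\omega,s}-\delta\le g_{\omega,s-\delta}\le(g_{\omega,s}-\theta\delta)_+.
\end{equation}

The next lemma extends the Frostman lemma of \cite{FFK} and, in essence, the characterization of box dimension profiles in \cite[Theorem 4.1]{Zh}. The restriction argument is that of \cite[Lemma 4.1]{Zh}.

\begin{lem}\label{lem-mass}
We have $\uid^mE\ge s$ if and only if $g_{\omega,s}\in\uG(E)$. Likewise, $\lid^mE\ge s$ if and only if $g_{\omega,s}\in\lG(E)$.
\end{lem}

\begin{proof}
Let $g=g_{\omega,s}$, $r=2^{-n}$ and $\psi=r^{-s}\phi_{r,\theta}^{s,m}$. The function $\tilde g(v)=\min\{s,sv,s\theta-m(\theta-v)\}$ is non-decreasing and $d$-Lipschitz on $\R$. It satisfies $g=\tilde g_+$ on $[0,\infty)$, and $\psi(x)=2^{n\tilde g(v)}$ when $|x|=2^{-nv}$. By definition, $\uid^mE\ge s$ exactly when, for every $\epsilon>0$ and arbitrarily large $n$, some $\mu\in\mP(E)$ satisfies
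\begin{equation}\label{energy}
\iint\psi(x-y)\,d\mu(x)\,d\mu(y)\le2^{n\epsilon}.
\end{equation}
For $\lid^mE$ this is required for all large $n$. So it suffices to compare \eqref{mass} with \eqref{energy} for each large $n$.

Suppose \eqref{mass} holds with $f=g$. Since $\psi\le1$ outside the unit ball, a decomposition into dyadic annuli gives
\[
\int\psi(x-y)\,d\mu(y)\le1+\sum_{j=0}^{\lceil n\rceil}2^{d+ng(j/n)}\mu(B(x,2^{-j}))\lesssim n2^{n\epsilon}.
\]
Thus \eqref{energy} holds with $2\epsilon$ in place of $\epsilon$.

Conversely, suppose \eqref{energy} holds. The set $A=\{y:\int\psi(y-z)\,d\mu(z)\le2^{n\epsilon+1}\}$ has measure at least $1/2$. For $y\in A$ and all $v\in\R$ we have $\mu(B(y,2^{-nv}))\le2^{n\epsilon+1-n\tilde g(v)}$. Let $\nu$ be the normalized restriction of $\mu$ to $A$. A ball $B(x,2^{-nv})$ containing a point $y\in A$ lies in $B(y,2^{1-nv})$, so
\[
\nu(B(x,2^{-nv}))\le\min\{1,2^{d+2+n\epsilon-n\tilde g(v)}\}.
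\]
This gives \eqref{mass} for $\nu$ and $g$, with $2\epsilon$ in place of $\epsilon$.
\end{proof}

Now fix an admissible pair $(\lambda,\varphi)$. Let $\mA$ be the class of functions $f$ on $[0,\infty)$ that vanish at $0$, are constant on $[1,\infty)$, and satisfy
\[
0\le f(v)-f(u)\le\Lambda(u,v)\qquad(u\le v).
\]

\begin{defi}\label{def-psi}
For $\omega=(\theta,m)\in\Pi$, $0\le s\le\min\{m,b\}$, $w\geq0$ and $f\in\mA$, put
\begin{align*}
\hg_{\omega,s}(v)&=\max_{u\ge0}\{g_{\omega,s}(u)-\Lambda(v,u)\},\\
T_wf(v)&=f(\min\{v,w\})+\lambda(v-w)_+,\\
\Delta_f(\omega)&=\sup\{t\in[0,m]:g_{\omega,t}^{[c]}\le T_wf\text{ for some }c>0,\ w\ge0\}.
\end{align*}
For $\omega'=(\theta',m')\in\Pi$, define $\Psi(\omega,s;\omega')=\Delta_{\hg_{\omega,s}}(\omega')$.
\end{defi}

\begin{lem}\label{lem-psi}
The following statements hold.
\begin{enumerate}
\item $\hg_{\omega,s}$ is the least element of $\mA$ above $g_{\omega,s}$, and $\hg_{\omega,s}(v)\le sv$. In particular, $f_*:=\hg_{(1,d),b}$ equals $b-\Lambda(\cdot,1)$.
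\item $\Psi(\omega,s;\omega')\ge\min\{\lambda,m'\}$, and $\Psi(\omega,s;\omega)=\max\{s,\min\{\lambda,m\}\}$.
\item $\Psi(\omega,s;\omega')$ is non-decreasing and left-continuous in $s$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Taking $u=v$ gives $\hg_{\omega,s}\ge g_{\omega,s}$. Since $g_{\omega,s}(u)\le s\min\{u,1\}$ and $s\le b$, \eqref{adm2} gives $\hg_{\omega,s}(v)\le s\min\{v,1\}$. By \eqref{adm}, each function $v\mapsto-\Lambda(v,u)$ satisfies the increment condition defining $\mA$, and hence so does $\hg_{\omega,s}$. If $f\in\mA$ and $f\ge g_{\omega,s}$, then $f(v)\ge f(u)-\Lambda(v,u)\ge g_{\omega,s}(u)-\Lambda(v,u)$ for all $u$. Finally, $b-\Lambda(\cdot,1)$ belongs to $\mA$ and lies above $g_{(1,d),b}$, and it is the term $u=1$ in the maximum defining $f_*$.

(2) The lower bounds follow from $T_0f(v)=\lambda v$ and $T_1f\ge f$. The upper bound follows from $g_{\omega,t}^{[c]}(c)=ct$ and $T_w\hg_{\omega,s}(v)\le\max\{s,\lambda\}v$.

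(3) By \eqref{shift}, $0\le\hg_{\omega,s}-\hg_{\omega,s-\delta}\le\delta$. Suppose $t>0$ and $g_{\omega',t}^{[c]}\le T_w\hg_{\omega,s}$. For small $\delta$, \eqref{shift} then gives $g_{\omega',t-\delta/(c\theta')}^{[c]}\le T_w\hg_{\omega,s-\delta}$.
\end{proof}

The Assouad spectrum transfers mass bounds to larger scales, and the lower dimension transfers them to smaller ones.

\begin{lem}\label{lem-close}
Let $E$ be of type $(\lambda,\varphi)$.
\begin{enumerate}
\item If $g_{\omega,s}\in\mG(E)$, then $s\le b$ and $\hg_{\omega,s}\in\mG(E)$.
\item If $f\in\mA\cap\mG(E)$, then $T_wf\in\mG(E)$ for every $w\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\mu$ satisfy \eqref{mass} for $g=g_{\omega,s}$. Then $N_{2^{-n}}(E)\ge2^{n(s-\epsilon)}$, so $s\le b$.

Fix an integer $J\ge d/\epsilon$. For large $n$ we have $M_n(v',u')\le2^{n(\Lambda(v',u')+\epsilon)}$ for all $v'\le u'$ in the finite set $[0,1]\cap J^{-1}\mathbb Z$. Given $v\in[0,1]$, the maximum defining $\hg_{\omega,s}(v)$ is attained at some $u\in[v,1]$. Round $v$ and $u$ down to points $v'$ and $u'$ of this finite set. Since $g$ and $\Lambda$ are $d$-Lipschitz,
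\[
\mu(B(x,2^{-nv}))\le M_n(v',u')\,2^{-n(g(u')-\epsilon)}\le2^{-n(\hg_{\omega,s}(v)-4\epsilon)}.
\]

(2) If $\lambda=0$, then $T_wf\le f$ and there is nothing to prove. Otherwise fix $0<t<\lambda$. There is a small $\delta>0$ such that, for all $y\in E$ and $R\le1$, the set $E\cap B(y,R/2)$ contains $\lceil\delta^{-t}\rceil$ points that are $3\delta R$-separated. Repeat this choice in the balls of radius $\delta R$ about these points, and so on, dividing mass equally at each step. The balls of generation $j$ are at least $\delta^jR$ apart, and each has mass at most $\delta^{jt}$. We obtain $\nu_y\in\mP(E\cap B(y,R))$ with $\nu_y(B(x,r))\lesssim(r/R)^t$ for all $x$ and $r$.

Let $\mu$ satisfy \eqref{mass} for $f$, and put $R=2^{-nw}$. Partition $E$ into finitely many non-empty Borel sets $A_i$ of diameter at most $R$. Choose $y_i\in A_i$ and set $\mu'=\sum_i\mu(A_i)\nu_{y_i}$. Then
\[
\mu'(B(x,r))\lesssim\min\{1,(r/R)^t\}\,\mu(B(x,r+2R)).
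\]
The last ball is covered by boundedly many balls of radius $\max\{r,R\}$. Hence $v\mapsto f(\min\{v,w\})+t(v-w)_+$ belongs to $\mG(E)$. Now let $t\uparrow\lambda$.
\end{proof}

\begin{thm}\label{nec}
Let $E$ be of type $(\lambda,\varphi)$, and let $D(\theta,m)$ denote either $\uid^mE$ or $\lid^mE$. Then $\min\{m,\dim_HE\}\le D(\theta,m)\le\min\{m,b\}$, and
\begin{equation}\label{two}
D(\omega')\ge\Psi(\omega,D(\omega);\omega')\qquad\text{for all }\omega,\omega'\in\Pi.
\end{equation}
\end{thm}

\begin{proof}
By Frostman's lemma, $v\mapsto v\dim_HE$ belongs to $\lG(E)$. The first assertion therefore follows from Lemmas \ref{lem-mass} and \ref{lem-close}(1). By Lemma \ref{lem-close}(2), rescaling and Lemma \ref{lem-mass},
\begin{equation}\label{DDelta}
D\ge\Delta_f\qquad\text{for every }f\in\mA\cap\mG(E).
\end{equation}
By Lemmas \ref{lem-mass} and \ref{lem-close}(1), this applies to $f=\hg_{\omega,D(\omega)}$.
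\end{proof}

We now compute $\Psi$ for the largest spectrum with given box and quasi-Assouad dimensions. For $0\le\lambda\le b\le\alpha\le d$ with $b>0$, let
\[
\varphi_\alpha(\eta)=\min\Big\{\alpha,\frac b{1-\eta}\Big\},\qquad\text{so that}\qquad\Lambda(u,v)=\min\{\alpha(v-u),bv\}\quad(u\le v).
\]
One checks \eqref{adm} directly. By \eqref{adm2}, every set with $\dim_LE\ge\lambda$, $\ubd E=b$ and $\dim_{qA}E\le\alpha$ is of type $(\lambda,\varphi_\alpha)$.

\begin{pro}\label{explicit}
For the pair $(\lambda,\varphi_\alpha)$, put $a=\min\{m,\alpha\}$ and $a'=\min\{a,m'\}$. If $s>\lambda$ and $m'>\lambda$, then
\begin{equation}\label{Psiexp}
\Psi(\omega,s;\omega')=\min\Big\{s,\ \lambda+(a'-\lambda)\Big(1+\frac{\theta a'(a-s)}{\theta'a(s-\lambda)}\Big)^{-1}\Big\}.
\end{equation}
Otherwise $\Psi(\omega,s;\omega')=\min\{\lambda,m'\}$.
\end{pro}

\begin{proof}
The function $f=g_{(\theta,a),s}$ belongs to $\mA$ and lies above $g_{\omega,s}$. It lies below every non-negative $\alpha$-Lipschitz function that is above $g_{\omega,s}$. Hence $f=\hg_{\omega,s}$. Put $v_0=\theta(1-s/a)$ and let $\lambda<t\le m'$. We claim that $g_{\omega',t}^{[c]}\le T_wf$ for some $c,w$ if and only if
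\begin{equation}\label{claim}
t\le s\quad\text{and}\quad c_0\theta'(1-t/a')\ge v_0,\qquad\text{where }c_0=\frac{s-\lambda}{t-\lambda}.
\end{equation}
Solving \eqref{claim} for $t$ and using Lemma \ref{lem-psi}(2) then proves the proposition.

Suppose $g_{\omega',t}^{[c]}\le T_wf$. Evaluating at $c$ and writing $u=\min\{c,w\}$, we get
\[
0<c(t-\lambda)\le f(u)-\lambda u\le(s-\lambda)_+\min\{c,1\}.
\]
Thus $t\le s$, $c\le c_0$ and $w>v_0$. Since $\lambda\le a$, it follows that $T_wf(v)\le a(v-v_0)_+$. The function $g_{\omega',t}^{[c]}$ is positive beyond $c\theta'(1-t/m')$, so this number is at least $v_0$. Evaluating at $c\theta'$ gives $c\theta'(1-t/a)\ge v_0$ as well. This proves \eqref{claim}.

Conversely, assume \eqref{claim}, and take $c=c_0$ and $w=1$. Then
\[
T_1f(v)=\min\{sv,\ s+\lambda(v-1),\ a(v-v_0)_+\}.
\]
We have $g_{\omega',t}^{[c]}(v)\le t\min\{v,c_0\}$, which is at most each of the first two terms. Also, $g_{\omega',t}^{[c]}(v)\le a'(v-c_0\theta'(1-t/a'))_+$, which is at most the third.
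\end{proof}

\section{Attainable profiles}\label{sec-att}

We now prove the converse of Theorem \ref{nec}. Two ideas are borrowed. The use of unions of homogeneous sets at staggered scales to control lower limits comes from \cite{BR}, and the function $f_*$ corresponds to the construction of Assouad spectra in \cite{Ru}. See also \cite{OR} on describing sets by branching functions.

For $I\subset\{1,2,\dots\}$, let
\[
X(I)=\Big\{\sum_{j\in I}2^{-j}a_j:a_j\in\{0,1\}^d\Big\},\qquad\sigma_I(v)=d\cdot\#(I\cap[1,v]).
\]
We call $\sigma_I$ the counting function of $X(I)$. Let $\mu_I$ be the measure on $X(I)$ obtained by choosing the digits $a_j$ uniformly and independently. Fixing the first $j$ digits splits $X(I)$ into $2^{\sigma_I(j)}$ translates of $X(I\cap(j,\infty))$, which lie in distinct closed dyadic cubes of side $2^{-j}$. Therefore, for $0\le u\le v$ and $x\in\R^d$,
\begin{equation}\label{digit}
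N_{2^{-v}}(X(I)\cap B(x,2^{-u}))\lesssim2^{\sigma_I(v)-\sigma_I(u)},\qquad\mu_I(B(x,2^{-v}))\lesssim2^{-\sigma_I(v)}.
\end{equation}
The first estimate can be reversed when $x\in X(I)$. The constants depend only on $d$.

If $F$ is non-decreasing and $d$-Lipschitz with $F(0)=0$, put
\[
I(F)=\{j\ge1:\lfloor F(j)/d\rfloor>\lfloor F(j-1)/d\rfloor\}.
\]
Then $|\sigma_{I(F)}-F|\le2d$. We write $I_t$ for $I(F)$ when $F(v)=tv$. By \eqref{digit}, $\dim_HX(I_t)=t$.

\begin{pro}\label{real}
Let $(\lambda,\varphi)$ be admissible and let $\lambda\le H\le b$. Let $\emptyset\ne\mF\subset\mF'\subset\mA$ with $f_*\in\mF'$. Then there is a compact set $E\subset\R^d$ with $\dim_LE=\lambda$, $\dim_HE=H$ and Assouad spectrum $\varphi$ such that, for all $\omega=(\theta,m)\in\Pi$,
\begin{align*}
\lid^mE&=\max\Big\{\min\{H,m\},\ \sup_{f\in\mF}\Delta_f(\omega)\Big\},\\
\uid^mE&=\max\Big\{\min\{H,m\},\ \sup_{f\in\mF'}\Delta_f(\omega)\Big\}.
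\end{align*}
\end{pro}

\begin{proof}
(1) \emph{Construction.} Let $(f_i)$ be a sequence in $\mF$ that is dense in the uniform norm. Let $(f'_j)$ list, each infinitely often, the members of a countable dense subset of $\mF'$ containing $f_*$. Put $k_1=2$ and $k_{j+1}=k_j^5$. For $k\ge1$, let $\mF_k$ consist of $f_1,\dots,f_k$, together with $f'_j$ if $k=k_j$. For $f\in\mF_k$ and $w\in\{0,\dots,k\}$, define
\[
F_{f,k}=(f^{[k]}-d\sqrt k)_+,\qquad X_{f,k,w}=X\big((I(F_{f,k})\cap[1,w])\cup(I_\lambda\cap(w,\infty))\big).
\]
The counting function of $X_{f,k,w}$ differs from $T_wF_{f,k}$ by at most $6d$. Set
\[
E_0=X(I_\lambda)\cup\bigcup_{k\ge1}\bigcup_{f\in\mF_k}\bigcup_{w=0}^kX_{f,k,w},\qquad E=E_0\cup X',\qquad X'=(3,0,\dots,0)+X(I_H).
\]

The function $F_{f,k}$ vanishes on $[0,\sqrt k]$. Hence $X_{f,k,w}\subset X(I_\lambda)$ if $w\le\sqrt k$, and $X_{f,k,w}\subset[0,2^{-\lfloor\sqrt k\rfloor}]^d$ otherwise. It follows that $E_0$ and $E$ are compact. It also follows that, for each $n\ge1$, the set $E$ is covered by the $O(n^6)$ sets
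\begin{equation}\label{pieces}
[0,2^{-n}]^d,\qquad X(I_\lambda),\qquad X',\qquad X_{f,k,w}\ \text{ with }k\le(n+1)^2.
\end{equation}

(2) \emph{Hausdorff and lower dimensions.} Each $X_{f,k,w}$ is covered by finitely many translates of $X(I_\lambda)$. Thus $\dim_HE_0=\lambda$ and $\dim_HE=H$. Since $X'$ is at distance at least $2$ from $E_0$, we have $\dim_LE\le\dim_LE_0\le\lambda$.

For the reverse inequality, take $x\in X_{f,k,w}$ and $0\le u\le v$. Let $j=\lceil u+\log d\rceil$, and let $x'$ be the sum of the terms of index at most $j$ in an expansion of $x$. Then
\[
x'+X(I_\lambda\cap(j,\infty))\subset X_{f,k,\min\{j,w\}}\cap B(x,2^{-u}).
\]
Consequently $N_{2^{-v}}(E\cap B(x,2^{-u}))\gtrsim2^{\lambda(v-u)}$. For $x$ in $X(I_\lambda)$ or $X'$, the same bound is the reverse of \eqref{digit}. So $\dim_LE=\lambda$.

(3) \emph{Assouad spectrum.} Since $\Lambda$ is homogeneous, $F=F_{f,k}$ satisfies $F(v)-F(u)\le\Lambda(u,v)$ for $u\le v$. So does $T_wF$. Indeed, for $u\le w\le v$ its increment is at most $\Lambda(u,w)+\lambda(v-w)\le\Lambda(u,v)$ by \eqref{adm}, and the other cases are immediate from \eqref{adm2}. The functions $\lambda v$ and $Hv$ satisfy the same bound. Thus \eqref{digit} and \eqref{pieces} give $M_n(\eta,1)\lesssim n^62^{n\Lambda(\eta,1)}$.

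On the other hand, $f_*\in\mF_k$ for infinitely many $k$, and $f_*(1)-f_*(\eta)=\Lambda(\eta,1)$. For these $k$, the set $X_{f_*,k,k}$ gives $M_k(\eta,1)\gtrsim2^{k\Lambda(\eta,1)-d\sqrt k}$. Hence $\dim_A^\eta E=\varphi(\eta)$ for $0\le\eta<1$.

(4) \emph{Lower bounds for the profiles.} Fix $f=f_i$, and put $k=\lceil n\rceil$ for large real $n$. By \eqref{digit}, $X_{f,k,k}$ carries a probability measure $\mu$ with $\mu(B(x,2^{-nv}))\lesssim2^{-F_{f,k}(nv)}$. Moreover, $F_{f,k}(nv)/n\to f(v)$ uniformly in $v$. Thus $f_i\in\lG(E)$, and by density $\mF\subset\lG(E)$. The same argument along the scales $n=k_j$ gives $\mF'\subset\uG(E)$. The required lower bounds follow from \eqref{DDelta} and Theorem \ref{nec}.

(5) \emph{Upper bounds for the profiles.} Let $s=\uid^mE$. Since $s\le m$, we may assume that $s>H$. Fix $0<\epsilon<\theta(s-H)/3$. By Lemma \ref{lem-mass}, for arbitrarily large $n$ there is a measure $\mu$ satisfying \eqref{mass} for $g=g_{\omega,s}$.

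One of the sets in \eqref{pieces}, say $Y$, has $\mu(Y)\gtrsim n^{-6}$. Associate to the four kinds of sets in \eqref{pieces} the functions $\sigma(v)=0$, $\lambda v$, $Hv$ and $T_wF_{f,k}(v)$, respectively. For $0\le v\le1$, the set $Y$ is covered by $\lesssim2^{\sigma(nv)}$ balls of radius $2^{-nv}$. For large $n$, this forces
\begin{equation}\label{dom}
\sigma(nv)\ge n(g(v)-2\epsilon)\qquad(0\le v\le1).
\end{equation}
In particular $\sigma(n)>n(H+\epsilon)$. So $Y=X_{f,k,w}$ for some $f\in\mF'$.

By monotonicity, \eqref{dom} holds for all $v\ge0$. Since $\sigma\le(T_{w/k}f)^{[k]}$, it follows from \eqref{shift} that
\[
g_{\omega,s-2\epsilon/\theta}^{[n/k]}\le T_{w/k}f.
\]
Thus $\Delta_f(\omega)\ge s-2\epsilon/\theta$, and we let $\epsilon\to0$.

If instead $s=\lid^mE$, every large $n$ is available, and we choose $n=k_j^2$. Then $k_{j+1}>(n+1)^2$. So any set $X_{f,k,w}$ in \eqref{pieces} with $f\notin\mF$ has $k\le\sqrt n$, and therefore $\sigma(n)\le d\sqrt n+\lambda n$. For large $j$ this is incompatible with $\sigma(n)>n(H+\epsilon)$. Hence $f\in\mF$, and we conclude as before.
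\end{proof}

\begin{thm}\label{main}
Let $\Omega\subset\Pi$ contain $(1,d)$. Let $\underline D,\overline D:\Omega\to[0,d]$, $\varphi:[0,1)\to[0,d]$ and $\lambda,H\ge0$. There is a non-empty compact set $E\subset\R^d$ with
\[
\dim_LE=\lambda,\quad\dim_HE=H,\quad\dim_A^\eta E=\varphi(\eta),\quad\lid^mE=\underline D(\theta,m),\quad\uid^mE=\overline D(\theta,m)
\]
for all $\eta\in[0,1)$ and $(\theta,m)\in\Omega$ if and only if the following conditions hold.
\begin{enumerate}
\item The pair $(\lambda,\varphi)$ is admissible, and $\lambda\le H\le b=\overline D(1,d)$.
\item $\min\{H,m\}\le\underline D(\theta,m)\le\overline D(\theta,m)\le\min\{b,m\}$ on $\Omega$.
\item Both $\underline D$ and $\overline D$ satisfy \eqref{two} for all $\omega,\omega'\in\Omega$.
\end{enumerate}
\end{thm}

\begin{proof}
Necessity follows from Lemma \ref{lem-adm} and Theorem \ref{nec}. For sufficiency, apply Proposition \ref{real} to
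\[
\mF=\{\hg_{\omega,\underline D(\omega)}:\omega\in\Omega\},\qquad\mF'=\mF\cup\{\hg_{\omega,\overline D(\omega)}:\omega\in\Omega\}.
\]
By (1), $f_*\in\mF'$. By (2) and (3), the resulting profiles are at most $\underline D$ and $\overline D$ on $\Omega$. They are at least these values because $\Psi(\omega,s;\omega)\ge s$.
\end{proof}

\begin{cor}
Let $D$ be a function on $\Pi$ with $0\le D(\theta,m)\le m$. Then $D$ is the upper, or lower, intermediate dimension profile of a compact subset of $\R^d$ if and only if it satisfies \eqref{one}. In that case both profiles can be made equal to $D$.
\end{cor}

\begin{proof}
By Proposition \ref{explicit}, \eqref{one} is \eqref{two} for the pair $(0,\varphi_d)$. So it is necessary by Theorem \ref{nec}; if $\ubd E=0$ it is trivial. Conversely, \eqref{one} with $(\theta',m')=(1,d)$ gives $D\le b:=D(1,d)$. If $b=0$, take a single point. Otherwise apply Theorem \ref{main} with $\lambda=H=0$ and $\varphi=\varphi_d$.
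\end{proof}

\section{The range of the box dimension profiles}\label{sec-box}

Let $E$ be of type $(\lambda,\varphi)$. The main case is that of the lower dimension and Assouad spectrum of $E$ itself. Write $h(\theta)=\uid E$ and, for $0<m\le d$, define
\begin{align*}
L(m)&=\sup_{0<\theta\le1}\Psi\big((\theta,d),h(\theta);(1,m)\big),\\
U(m)&=\sup\big\{t\in[0,\min\{m,b\}]:\Psi\big((1,m),t;(\theta,d)\big)\le h(\theta)\text{ for all }0<\theta\le1\big\}.
\end{align*}
These numbers depend only on $\lambda$, $\varphi$, $h$ and $m$.

\begin{thm}\label{range}
We have
\[
L(m)\le\ubd^mE\le U(m).
\]
Conversely, for every $t\in[L(m),U(m)]$ there is a compact set $E'\subset\R^d$ with lower dimension $\lambda$, Assouad spectrum $\varphi$, $\uid E'=h(\theta)$ for all $\theta\in(0,1]$, and $\ubd^mE'=t$. The same statements hold for lower profiles and lower intermediate dimensions, with $h(\theta)=\lid E$.
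\end{thm}

\begin{proof}
Both bounds are instances of \eqref{two}. For the converse, apply Proposition \ref{real} with $H=\lambda$ and
\[
\mF=\{\hg_{(\theta,d),h(\theta)}:0<\theta\le1\}\cup\{\hg_{(1,m),t}\},\qquad\mF'=\mF\cup\{f_*\}.
\]
In the upper case $h(1)=b$, so $\mF'=\mF$. It therefore suffices in both cases to compute $\sup_{f\in\mF}\Delta_f$.

At the point $(\theta,d)$, the first part of $\mF$ contributes exactly $h(\theta)$, by \eqref{two} for $E$ and Lemma \ref{lem-psi}(2). The last function contributes at most $h(\theta)$, by $t\le U(m)$ and Lemma \ref{lem-psi}(3).

At the point $(1,m)$, the first part contributes $L(m)\le t$. The last function contributes exactly $t$, by Lemma \ref{lem-psi}(2) and $t\ge L(m)\ge\min\{\lambda,m\}$.
\end{proof}

\begin{remark}\label{rem}
Every valid bound for $\ubd^mE$ in terms of the intermediate dimensions, Assouad spectrum and lower dimension is thus implied by Theorem \ref{range}. This includes \eqref{zhang}. To use only the data appearing in \eqref{zhang}, take $\lambda=0$. Then $T_wf\le T_1f=f$, and Definition \ref{def-psi} gives
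\begin{align*}
\Delta_f(1,m)&=\sup_{u>0}\min_{0\le v\le u}\frac{f(v)+m(u-v)}u,&
\Delta_f(\theta,d)&=\sup_{u>0}\min_{\theta u\le v\le u}\frac{f(v)}v.
\end{align*}
Since $\Lambda(w,\theta)\le d(\theta-w)$ for $w\le\theta$, we also have
\[
\hg_{(\theta,d),s}(v)=\max_{\theta\le w\le1}(sw-\Lambda(v,w))_+.
\]
Hence
\[
L(m)=\sup_{0<\theta\le1}\ \sup_{u>0}\ \min_{0\le v\le u}\ \max_{\theta\le w\le1}\frac{(h(\theta)w-\Lambda(v,w))_++m(u-v)}u.
\]
At scales larger than those in the range $[\theta,1]$, the lower bound in \eqref{zhang} uses only $w=\theta$. The other endpoint, $w=1$, gives the next corollary.
\end{remark}

\begin{cor}\label{preserve}
If $0<\theta<1$ and $\overline{\dim}_A^\theta E\le m\le d$, then $\ubd^mE\ge\uid E$ and $\lbd^mE\ge\lid E$.
\end{cor}

\begin{proof}
Let $\varphi$ be the Assouad spectrum of $E$, and let $s=h(\theta)\le b\le m$. For $v\le\theta$ we have $\hg_{(\theta,d),s}(v)\ge s-\Lambda(v,1)\ge s-m(1-v)$. For $\theta\le v\le1$ we have $\hg_{(\theta,d),s}(v)=sv\ge s-m(1-v)$. Thus $g_{(1,m),s}\le\hg_{(\theta,d),s}$, and so $L(m)\ge s$.
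\end{proof}

\begin{cor}\label{closed}
Suppose that $\ubd E>0$, $0\le\lambda\le\dim_LE$, $\dim_{qA}E\le\alpha\le d$ and $\lambda<m<\alpha$. Then $\ubd^mE$ lies between \eqref{Lexp} and \eqref{Uexp}. Every value in this interval is attained by a compact set with lower dimension $\lambda$, quasi-Assouad dimension $\alpha$ and upper intermediate dimensions $h$. The same holds for lower profiles, with $h(\theta)=\lid E$.
\end{cor}

\begin{proof}
Apply Theorem \ref{range} to $(\lambda,\varphi_\alpha)$. Formula \eqref{Lexp} is \eqref{Psiexp} with $a=\alpha$, $a'=m$ and $\theta'=1$. For $t>\lambda$, \eqref{Psiexp} with $a=a'=m$ gives
\[
\Psi((1,m),t;(\theta,d))=\lambda+\frac{\theta(m-\lambda)(t-\lambda)}{\theta(t-\lambda)+m-t}.
\]
This is at most $h(\theta)$ exactly when $t-\lambda$ is at most the quotient in \eqref{Uexp}. Taking $\theta\to0$ and $\theta=1$ shows that \eqref{Uexp} is at most $\min\{m,b\}$, so it equals $U(m)$.
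\end{proof}

We can now decide exactly when $h$ and the quasi-Assouad dimension determine a profile. In the following statement, $h(0)$ means $\lim_{\theta\to0}h(\theta)$.

\begin{thm}\label{det}
Let $h(\theta)=\uid E$ and $\alpha=\dim_{qA}E$, and suppose that $h(1)>0$. Then $\kappa=\lim_{\theta\to0}h(\theta)/\theta$ exists in $(0,\infty]$. For $0<m<\alpha$, put
\[
t_m=\min\Big\{h(1),\frac{m\kappa}{m+\kappa}\Big\},\qquad\theta_m=\frac{\alpha(m-t_m)}{m(\alpha-t_m)}.
\]
\begin{enumerate}
\item If $h(\theta_m)\ge t_m$, then $\ubd^mE=t_m$.
\item If $h(\theta_m)<t_m$, then the upper $m$-box dimension profiles of compact sets with the same $h$ and $\alpha$ fill a non-degenerate interval.
\item The first case occurs for every $m\in(0,\alpha)$ if and only if
\[
h(\theta)=\min\Big\{h(1),\frac{\alpha\kappa\theta}{\alpha+\kappa\theta}\Big\}\qquad(0<\theta\le1).
\]
\end{enumerate}
For $\kappa=\infty$, the quotients involving $\kappa$ are understood as limits. The same statements hold for lower profiles, with $h(\theta)=\lid E$.
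\end{thm}

\begin{proof}
Put $q=1/h$ and $\rho(\theta)=\theta(q(\theta)-1/\alpha)\ge0$. Apply \eqref{two} for $(0,\varphi_\alpha)$ with $m=m'=d$. It shows that $q$ is finite and non-increasing, and that $\rho$ is non-decreasing, as in \cite{BR}. Hence both functions are continuous, $\kappa$ exists, and $\rho(0+)=1/\kappa$.

By Corollary \ref{closed} with $\lambda=0$, the profiles in question fill the interval $[L,U]$, where
\[
\frac1L-\frac1m=\inf_\theta\max\Big\{q(\theta)-\frac1m,\ \rho(\theta)\Big\},\qquad
\frac1U-\frac1m=\sup_\theta\theta\Big(q(\theta)-\frac1m\Big).
\]
Taking $\theta=1$ and $\theta\to0$ in the second formula gives $U\le t_m$.

For $0<t\le m$, let $\vartheta(t)=(1/t-1/m)/(1/t-1/\alpha)\in[0,1)$, so that $\vartheta(t_m)=\theta_m$. We claim that
\begin{equation}\label{Lt}
L\ge t\quad\Longleftrightarrow\quad h(\vartheta(t))\ge t.
\end{equation}
Let $t<m$. If $h(\vartheta(t))\ge t$, then at $\theta=\vartheta(t)$ both terms of the maximum are at most $1/t-1/m$. If $h(\vartheta(t))<t$, both exceed $1/t-1/m$. Since one term is non-increasing and the other non-decreasing, the infimum then also exceeds $1/t-1/m$. The case $t=m$ follows by letting $t\uparrow m$. This proves \eqref{Lt}, and hence (1).

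For (2), suppose that $L=U=t$. By \eqref{Lt}, it suffices to prove $t\ge t_m$, so we may assume that $t<\min\{m,h(1)\}$. Put $\theta_*=\vartheta(t)$ and $K=1/t-1/m>0$. By \eqref{Lt} and continuity, $h(\theta_*)=t$, and so $\rho(\theta_*)=K$. Now
\[
\theta\Big(q(\theta)-\frac1m\Big)\le
\begin{cases}
K-\theta(1/m-1/\alpha),&0<\theta\le\theta_*,\\
\theta K,&\theta_*\le\theta<1,
\end{cases}
\]
and $q(1)-1/m<K$. The continuous function on the left is thus less than $K$ throughout $(0,1]$. Its supremum is $K$, because $U=t$. Its limit at $0$, namely $1/\kappa$, must therefore equal $K$. Hence $t=m\kappa/(m+\kappa)\ge t_m$.

For (3), let $h_\kappa(\theta)=\alpha\kappa\theta/(\alpha+\kappa\theta)$. Since $\rho\ge1/\kappa$, we always have $h\le\min\{h(1),h_\kappa\}$. Define $N$ by $1/N=1/h(1)-1/\kappa$. Then $\rho(1)\ge1/\kappa$ gives $N\le\alpha$.

Suppose first that $\kappa<\infty$. As $m$ runs through $(0,N)$, the number $t_m$ runs through $(0,h(1))$, and $h_\kappa(\theta_m)=t_m$. So case (1) occurs for all these $m$ exactly when $h=\min\{h(1),h_\kappa\}$. For such $h$ and $N\le m<\alpha$, we have $\theta_m\ge\theta_N$, and so $h(\theta_m)=h(1)=t_m$.

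If $\kappa=\infty$, then $t_m=m$ and $\theta_m=0$ for $m<h(1)$. So case (1) occurs for all $m$ exactly when $h$ is constant.
\end{proof}

\begin{remark}
The hypothesis in \eqref{zhang2} says that $N\ge\alpha$. As the proof shows, this forces $\rho$ to be constant, that is, $h=h_\kappa$. It is therefore the special case of Theorem \ref{det}(3) in which no truncation occurs.
\end{remark}

We finish with three examples. The first shows that no formula in terms of these data holds for all sets.

\begin{ex}\label{ex-no}
Let $d=\alpha=2$, $m=b=1$ and $h(\theta)=(1+\theta)/2$. Both $h$ and $\theta(1/h(\theta)-1/2)$ are increasing. So $h$ is attained for the pair $(0,\varphi_2)$, by Theorem \ref{main} with $\Omega=(0,1]\times\{2\}$. From \eqref{Lt} and \eqref{Uexp},
\[
L(1)=\frac{7-\sqrt{17}}4\approx0.719,\qquad U(1)=\frac{2+\sqrt2}4\approx0.854.
\]
Hence planar sets with the same intermediate dimensions, Assouad spectrum and lower dimension can have typical projections of any box dimension between these two numbers.
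\end{ex}

\begin{ex}\label{ex-spec}
We show that neither bound in \eqref{zhang} is optimal for the data used there. Let $d=2$, $\lambda=H=0$, $b=9/10$ and
\[
\varphi(\eta)=\min\Big\{\frac b{1-\eta},1\Big\}\quad(\eta\le\tfrac12),\qquad
\varphi(\eta)=\min\Big\{\frac1{2(1-\eta)},2\Big\}\quad(\eta\ge\tfrac12).
\]
Since $\varphi$ is non-decreasing and $(1-\eta)\varphi(\eta)$ is non-increasing, $(0,\varphi)$ is admissible. The graph of $f_*$ is the polygon through $(0,0)$, $(\frac1{10},0)$, $(\frac12,\frac25)$, $(\frac34,\frac25)$ and $(1,b)$.

(a) Apply Proposition \ref{real} with $\mF=\mF'=\{f,f_*\}$, where $f=\hg_{(1/2,2),b}\ge f_*$. By Remark \ref{rem}, $f(v)/v$ vanishes near $0$, tends to $0$ at infinity, and attains its maximum $b$ exactly on $[\frac12,1]$. So $h(\theta)=b$ if and only if $\theta\ge\frac12$. Since $\varphi(\frac12)=1$, the proof of Corollary \ref{preserve} gives $L(1)=b$.

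On the other hand, taking $\eta=\frac34$ gives $K_1(s)\ge\frac7{20}$ for $s\le b$. Treating $\theta\le\frac25$ and $\theta\ge\frac25$ separately, we see that the lower bound in \eqref{zhang} for $m=1$ is at most
\[
\max\Big\{h(\tfrac25),\ \frac b{b+7/50}\Big\}<b.
\]

(b) Let $m=\frac54$ and $g=g_{(1,m),b}$, so that $g(v)=(\frac54v-\frac7{20})_+$ on $[0,1]$. Define $s_\theta$ by
\[
\frac1{s_\theta}=\frac1m+\frac1\theta\Big(\frac1b-\frac1m\Big),
\]
and apply Proposition \ref{real} with $\mF=\mF'=\{\hg_{(\theta,2),s_\theta}:0<\theta\le1\}$. Then $h(\theta)\ge s_\theta$, so the upper bound in \eqref{zhang} equals $b$.

We claim that $U(m)<b$. On $[\frac3{10},\frac{27}{20}]$ we have $\hg_{(1,m),b}(v)\ge\max\{g(v),f_*(v)\}\ge\frac23v$. So $U(m)=b$ would force $h(\frac29)\ge\frac23$. To rule this out, rescale $\hg_{(\theta,2),s_\theta}$ by $b/s_\theta$ to obtain
\[
f_\theta(v)=\max_{x_\theta\le w\le b/s_\theta}(s_\theta w-\Lambda(v,w))_+,\qquad x_\theta=\frac{\theta b}{s_\theta}\le1,
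\]
where $g(x_\theta)=s_\theta x_\theta$. The function $\bar f(v)=\min\{b,(v-\frac1{10})_+\}$ belongs to $\mA$, and $s_\theta w\le g(w)\le\bar f(w)$ for the $w$ above. Hence $f_\theta(v)\le\min\{s_\theta v,\bar f(v)\}$.

Suppose that $h(\frac29)\ge\frac23$. The last bound and compactness give a $\theta$ with $s_\theta\ge\frac23$ and $f_\theta(v)\ge\frac23v$ on $[\frac3{10},\frac{27}{20}]$. Then $x_\theta\ge\frac35$, so $\Lambda(\frac3{10},w)=w-\frac3{10}$ for the $w$ above. It follows that $f_\theta(\frac3{10})=x_\theta/4-\frac1{20}$. This is at least $\frac15$ only when $\theta=1$. But $f_1(\frac34)=f_*(\frac34)=\frac25<\frac12$, a contradiction.
\end{ex}

\begin{ex}\label{ex-prod}
Let $A\subset\R$ be compact and Ahlfors regular of dimension $c\in(0,1)$. For $p>0$, let $F_p=\{0\}\cup\{j^{-p}:j\ge1\}$ and $E=A\times F_p$. Then $\dim_LE\ge c$, and $h(\theta)=c+\theta/(p+\theta)$ by \cite[Example 5.1]{Zh}. Formula \eqref{Uexp} with $\lambda=c$ and $m=1$ gives
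\[
\ubd^1E\le c+\inf_{0<\theta\le1}\frac{1-c}{1+p(1-c)-c\theta}=c+\frac{1-c}{1+p(1-c)}=:t.
\]

This bound is exact. Take the product of the regular measure on $A$ with the uniform measure on $\{j^{-p}:2^n\le j<2^{n+1}\}$, whose points are $\gtrsim2^{-n(p+1)}$ apart. It shows that $f(v)=cv+\min\{(v-p)_+,1\}$ belongs to $\lG(E)$. Put $u=p+1/(1-c)$. The minimum of $f(v)-v$ on $[0,u]$ is $-p(1-c)$, attained at $v=p$ and $v=u$. Hence
\[
g_{(1,1),t}^{[u]}(v)=\min\{ut,(v-p(1-c))_+\}\le f(v).
\]
By Lemma \ref{lem-mass},
\[
\lbd^1(A\times F_p)=\ubd^1(A\times F_p)=c+\frac{1-c}{1+p(1-c)}.
\]
For $c=\frac12$ and $p=1$ this equals $\frac56$, whereas the upper bound in \eqref{zhang} is $\frac9{10}$; see \cite[Remark 5.1]{Zh}.
\end{ex}

\end{document}
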